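\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\DeclareMathOperator{\Mod}{Mod}

\begin{document}
\title{Dehn twists and Artin groups of FC type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Artin groups of FC type and dimension at most four embed in a mapping class group with each standard generator acting by a single Dehn twist: they are those whose labels lie in $\{2,3,\infty\}$. The bound on the dimension is sharp, because of a new obstruction that no free-of-infinity subgroup detects. We also show that the Artin groups of types $E_n$ and $\widetilde D_n$ have no faithful representation by multitwists.
\end{abstract}
\maketitle

\section{Introduction}

Two Dehn twists commute, braid or generate a free group, according as their curves meet in zero, one or at least two points. A configuration of curves therefore defines a representation of an Artin group with labels in $\{2,3,\infty\}$. A \emph{geometric embedding} of an Artin group is an injective homomorphism to the mapping class group of a compact oriented surface that takes every standard generator to a right-handed Dehn twist. Which Artin groups admit one is an open question, see \cite[Section 1]{Ryffel}. This note answers it for groups of FC type up to dimension four, and shows that the answer changes in dimension five.

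\subsection{Results}

Let $\Gamma$ be a finite Coxeter graph with vertex set $S$, labels $m_{st}$ and Artin group $A_\Gamma$. Subgraphs are always induced. A subgraph is \emph{free of infinity} if all its labels are finite. The group has \emph{FC type} if every such subgraph is spherical, and its \emph{dimension} is the largest number of vertices in a spherical subgraph.

We name the vertices of $D_n$ as $a,a',b_2,\dots,b_{n-1}$. Here $b_2,\dots,b_{n-1}$ is a path, and the \emph{fork vertices} $a,a'$ are both joined to $b_2$.

\begin{thm}\label{thm:embed}
Suppose that
\begin{enumerate}
\item every connected free-of-infinity subgraph of $\Gamma$ has type $A_n$, $D_n$ or $\widetilde A_n$;
\item no subgraph of type $D_5$ has both its fork vertices on edges of $\Gamma$ labelled $\infty$.
\end{enumerate}
Then $A_\Gamma$ has a geometric embedding.
\end{thm}

\begin{cor}\label{cor:FC}
An Artin group of FC type and dimension at most four has a geometric embedding if and only if all its labels lie in $\{2,3,\infty\}$.
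\end{cor}

One might expect hypothesis (2) to be an artefact of the proof, but it cannot be dropped.

\begin{thm}\label{thm:legs}
Let $\Gamma$ be obtained from $D_5$ by adding two vertices $t,t'$, with $m_{ta}=m_{t'a'}=\infty$ and all other new labels equal to $2$. Then $A_\Gamma$ has no geometric embedding.
\end{thm}

This group has FC type and dimension five. Each of its free-of-infinity parabolic subgroups embeds geometrically.

Our last result concerns \emph{multitwists}, that is, products of powers of twists along disjoint curves.

\begin{thm}\label{thm:multi}
If $\Gamma$ contains $E_6$ or some $\widetilde D_n$, $n\geq4$, then no injective homomorphism from $A_\Gamma$ to a mapping class group takes the standard generators to multitwists. Hence, for a simply laced tree, such a homomorphism exists exactly in types $A_n$ and $D_n$.
\end{thm}

\subsection{Classical context}

Geometric embeddings exist in types $A_n$ and $D_n$ by Perron and Vannier \cite{PV}, and in type $\widetilde A_n$ by Mortada and Ryffel, see \cite{Ryffel}. Humphries \cite{Humphries} treated free groups. They do not exist in type $\widetilde D_n$ by Labru\`ere \cite{Labruere}, nor in types $E_6,E_7,E_8$ by Wajnryb \cite{Wajnryb}. Right-angled Artin groups are generated by \emph{powers} of twists, by Crisp and Paris \cite{CP-Tits} and by Koberda \cite{Koberda}. Taking powers is not an option here, since it destroys the braid relation.

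\subsection{Technical context}

The proof of Theorem \ref{thm:embed} has two steps. The first shows that, on a plumbing of annuli, double cosets of maximal parabolic subgroups are detected by disjointness of arcs. The one exception is the pair of fork vertices of $D_n$ with $n\geq5$, and it is responsible for Theorem \ref{thm:legs}. The second step inserts a subsurface for each label $\infty$ and plays ping-pong with subsurface projections, a technique used for right-angled groups by Clay, Leininger and Mangahas \cite{CLM}. Theorem \ref{thm:multi} is a shorter deduction from the results of Labru\`ere and Wajnryb and a theorem of de Pool \cite{dePool}.

\begin{rmk}
We do not obtain the classification for all Coxeter graphs. For example, we do not decide the complete graph on four vertices with all labels $3$, nor all the graphs of FC type which violate (2). Nor do we settle whether the groups of type $E_n$ embed in mapping class groups when the generators are unrestricted, a question recorded in \cite{JS}.
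\end{rmk}

\section{Background}

\subsection{Artin groups and plumbings}

For $U\subset S$, let $A_U$ be the subgroup generated by $U$. By \cite{vdL}, it is the Artin group of the subgraph on $U$, and $A_U\cap A_{U'}=A_{U\cap U'}$. If $s,t\in U$ and $m_{st}=\infty$, then
\begin{equation}\label{eq:amalgam}
A_U=A_{U\setminus t}*_{A_{U\setminus\{s,t\}}}A_{U\setminus s}.
\end{equation}

Mapping classes fix the boundary pointwise, and arcs are taken up to isotopy fixing their endpoints. Curves or arcs are called \emph{disjoint} if they have disjoint representatives. We use the bigon criterion and the change of coordinates principle freely \cite{FM}.

Let $V$ be a simply laced graph. Take an annulus $P_s$ with core $c_s$ for each $s\in V$, and plumb $P_s$ to $P_t$ along a square whenever $m_{st}=3$. Any resulting oriented surface $P_V$ is a \emph{plumbing}, and $A_V$ acts on it by $s\mapsto T_{c_s}$. The components of $P_s$ minus the squares are the \emph{bands} of $s$. A \emph{co-core of $s$} is an arc in one of these bands which joins the two sides of $P_s$ and crosses $c_s$ once. Co-cores in the same band are parallel.

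We need two descriptions of this action.

\smallskip
\noindent\emph{Paths and cycles.} If $V$ has type $A_n$ or $\widetilde A_n$, then any plumbing $P_V$ has an involution $\iota$ rotating each square by a half turn. The quotient is a disc, respectively an annulus, with $n+1$ branch points. The twists cover the standard half twists, and $A_V$ embeds in the mapping class group of the marked quotient, see \cite{FM,Ryffel}. Let $\delta_r$ be the standard arc in the quotient which crosses the segment of the half twist $r$ once and misses the other segments. Its preimage consists of two co-cores of $r$, and meets every band of $r$.

\smallskip
\noindent\emph{Type $D_n$.} Here the plumbing is unique. One boundary component $p$ cobounds a pair of pants with $c_a$ and $c_{a'}$. Cap it with a disc containing a marked point, also called $p$, to obtain $(C,p)$. If $p$ is forgotten, $c_a$ and $c_{a'}$ become isotopic and $C$ is the plumbing of type $A_{n-1}$. Then:
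\begin{equation}\label{eq:push}
\begin{minipage}{0.85\textwidth}
$A_V\to\Mod(C,p)$ is injective, and it identifies the kernel of $A_V\to Br_n$, $a,a'\mapsto\sigma_1$, $b_j\mapsto\sigma_j$, with the point-pushing group $\pi_1(C,p)$.
\end{minipage}
\end{equation}
Indeed, that kernel is free of rank $n-1$ \cite{PV,CP-D}. The element $a^{-1}a'$ pushes $p$ along the first curve of the chain, and its conjugates generate $\pi_1(C,p)$. This group is also free of rank $n-1$, so the surjection is an isomorphism.

The preimage of $\delta_{b_j}$ cuts off a connected subsurface $C_j\subset C$ containing $p$. It is the double cover of the disc around the first $j$ branch points. As above,
\begin{equation}\label{eq:inner}
\pi_1(C_j,p)\subset\langle a,a',b_2,\dots,b_{j-1}\rangle .
\end{equation}

\subsection{Subsurface projections}

Subsurfaces in this subsection are connected, essential and of positive genus. Two of them \emph{overlap} if they are neither disjoint nor nested up to isotopy. In that case the boundary of each cuts the other.

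If $x,y$ are multicurves cutting $Y$, let $d_Y(x,y)$ be the diameter of the union of their projections to the curve graph of $Y$. It satisfies the triangle inequality, and it is at most $3$ if $x$ and $y$ are disjoint. A pseudo-Anosov map of $Y$ has unbounded orbits on this graph \cite{MM}.

We use Behrstock's inequality \cite{Behrstock}, with Leininger's constants \cite{Mangahas}: if $Y,Z$ overlap and $x$ cuts both, then
\[
d_Y(x,\partial Z)\geq10\quad\Longrightarrow\quad d_Z(x,\partial Y)\leq4 .
\]
The following consequence is standard.

\begin{lem}\label{lem:chain}
Let $Y_0,\dots,Y_k$, $k\geq1$, be subsurfaces such that consecutive ones overlap and $d_{Y_i}(\partial Y_{i-1},\partial Y_{i+1})\geq20$ for $0<i<k$. Then $Y_0$ and $Y_k$ overlap.
\end{lem}

\begin{proof}
We prove this by induction, together with the bound $d_{Y_k}(\partial Y_0,\partial Y_{k-1})\leq4$. Both are clear for $k=1$. For $k\geq2$, the inductive hypothesis gives $d_{Y_{k-1}}(\partial Y_0,\partial Y_k)\geq16$. So $\partial Y_0$ and $\partial Y_k$ intersect essentially, and $Y_0,Y_k$ overlap. Behrstock's inequality with $x=\partial Y_0$ gives the bound.
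\end{proof}

\section{Constraints from disjoint arcs}

\begin{prop}\label{prop:arcs}
Let $V$ have type $A_n$, $D_n$ or $\widetilde A_n$. Let $g\in A_V$ and $r,r'\in V$.
\begin{enumerate}
\item[(a)] If $g$ fixes a co-core in every band of $r$, then $g\in A_{V\setminus r}$.
\item[(b)] Suppose that $r\neq r'$, and that $\{r,r'\}$ is not the fork of $D_n$ with $n\geq5$. If $g$ takes every co-core of $r$ to an arc disjoint from every co-core of $r'$, then $g\in A_{V\setminus r'}A_{V\setminus r}$.
\end{enumerate}
\end{prop}

\subsection{Paths and cycles}

Arc systems in minimal position in the marked surface $P_V/\iota$ have preimages in minimal position. To see this, suppose there is a bigon upstairs and take an innermost one. It cannot be preserved by $\iota$, since $\iota$ would then exchange its two sides, which lie on different invariant systems. So it contains no fixed point, and it projects to an unmarked bigon, a contradiction.

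\begin{proof}[Proof of Proposition \ref{prop:arcs} in types $A_n$ and $\widetilde A_n$]
Cut the quotient along $\delta_r$. The result is a pair of marked discs in type $A_n$, and one marked disc in type $\widetilde A_n$. In both cases its mapping class group is generated by the half twists other than $r$. So the stabiliser of $\delta_r$ in $A_V$ is $A_{V\setminus r}$.

In (a), the observation above shows that $g\delta_r$ is disjoint from a parallel copy of $\delta_r$ on either side. Hence $g\delta_r=\delta_r$, as required.

In (b), it shows that $g\delta_r$ is disjoint from $\delta_{r'}$. So $g\delta_r$ and $\delta_r$ lie in the same disc of the surface cut along $\delta_{r'}$, and they have the same endpoints. We claim that they cut off the same number of marked points on a given side. In type $A_n$ this is clear. In type $\widetilde A_n$, the difference of the two numbers is, up to sign, the total winding number of the braid $g$ around the annulus. That is a homomorphism vanishing on the half twists, which proves the claim. By change of coordinates, some $h\in A_{V\setminus r'}$ satisfies $hg\delta_r=\delta_r$. Then $hg\in A_{V\setminus r}$.
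\end{proof}

\subsection{Type $D_n$}

\begin{proof}[Proof of Proposition \ref{prop:arcs} in type $D_n$]
The hypotheses persist after capping, so by \eqref{eq:push} we may work in $(C,p)$. Let $\beta_j$ be the preimage of $\delta_{b_j}$, a pair of co-cores of $b_j$. Let $\alpha$ be a co-core of $a$, now an arc from $p$ to $\partial C$. The vertex $a'$ is treated in the same way as $a$. Recall that $\pi_1(C,p)$ acts freely and transitively on the simple arcs from $p$ to a given boundary point.

\emph{(a)} Suppose that $g$ fixes $\alpha$. The group $A_{V\setminus a}$ fixes $\alpha$ and surjects onto $Br_n$, so we may assume that $g$ is a push. Then $g=1$.

Suppose that $g$ fixes $\beta_j$. By the result for paths, its image in $Br_n$ is a word in the $\sigma_i$ with $i\neq j$. Again we may assume that $g$ is a push. It is supported on $C$ cut along $\beta_j$, and it is trivial on each piece once $p$ is forgotten. So $g\in\pi_1(C_j,p)$, which lies in $A_{V\setminus b_j}$ by \eqref{eq:inner}.

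\emph{(b)} Replacing $g$ by $g^{-1}$ exchanges $r$ and $r'$, so there are three cases.

Let $r=a$ and $r'=b_j$. Then $g\alpha$ and $\alpha$ are arcs in $C_j$ from $p$ to the same boundary point. Some $h\in\pi_1(C_j,p)\subset A_{V\setminus b_j}$ satisfies $hg\alpha=\alpha$, and so $hg\in A_{V\setminus a}$.

Let $r=b_i$ and $r'=b_j$ with $i<j$. By the result for paths, after multiplying $g$ on the left by an element of $A_{V\setminus b_j}$, we may assume that $g\beta_i$ is isotopic to $\beta_i$ when $p$ is forgotten. Both systems lie in $C_j$, so there is an ambient isotopy of $C_j$ taking the first to the second. It takes $p\in gC_i$ to a point of $C_i$, and we follow it by an isotopy of $C_i$ returning that point to $p$. The result is a push $h\in\pi_1(C_j,p)$ with $hg\beta_i=\beta_i$. So $hg\in A_{V\setminus b_i}$, by the proof of (a).

Finally, let $n=4$ and $\{r,r'\}=\{a,a'\}$. Any two leaves of $D_4$ can serve as its fork, so this is an instance of the first case.
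\end{proof}

\section{Faithful curve configurations}

Fix $\Gamma$ as in Theorem \ref{thm:embed}. By (1), its labels lie in $\{2,3,\infty\}$. Taking boundary connected sums, we may assume that $\Gamma$ is connected.

\subsection{The surface}

Let $P$ be a plumbing of annuli $P_s$, $s\in S$, along the edges labelled $3$. Let $E$ be the set of edges labelled $\infty$.

Suppose that $e_1,\dots,e_m\in E$ are the edges at $s$. In every band of $s$, choose $2m$ disjoint thin rectangles, each a neighbourhood of a co-core. Label them, in their order along the band,
\begin{equation}\label{eq:order}
e_1,\dots,e_m,e_1,\dots,e_m .
\end{equation}
For each $e\in E$, take a one-holed torus $H_e$. Glue disjoint intervals of $\partial H_e$, respecting orientations, to the two sides in $\partial P$ of every rectangle labelled $e$. This gives a surface $\Sigma$.

Let $Z_e$ be the union of $H_e$ with the rectangles labelled $e$. The $Z_e$ are pairwise disjoint, and $Z_e$ meets $P_s$ only if $s\in e$. Both the $Z_e$ and the plumbings $P_U=\bigcup_{s\in U}P_s$ are cut out of $\Sigma$ by proper arcs. In particular, their fundamental groupoids and mapping class groups inject.

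Choose a non-separating curve $\mu_e\subset H_e$. Choose a mapping class $\phi_e$ supported on $Z_e$ with
\[
d_{Z_e}(\mu_e,\phi_e\mu_e)\geq30 .
\]
Orient each $e\in E$. Let $\Phi_s$ be the product of the $\phi_e$ over the edges with head $s$, and set $\gamma_s=\Phi_s(c_s)$. If $m_{st}$ is finite, then no $Z_e$ meets both $P_s$ and $P_t$. So $\gamma_s$ and $\gamma_t$ meet just as $c_s$ and $c_t$ do, and $s\mapsto T_{\gamma_s}$ defines a homomorphism
\[
\rho:A_\Gamma\longrightarrow\Mod(\Sigma).
\]
We let $A_\Gamma$ act through $\rho$. If $e\cap U=\{r\}$, then $A_{U\setminus r}$ is supported away from $Z_e$.

\begin{prop}\label{prop:main}
For every $U\subset S$ the following hold.
\begin{enumerate}
\item[(i)] The restriction of $\rho$ to $A_U$ is injective.
\item[(ii)] Let $e,e'\in E$ satisfy $e\cap U=\{r\}$ and $e'\cap U=\{r'\}$, where $e=e'$ or $r=r'$ is allowed. If $g\in A_U$ and $g\notin A_{U\setminus r'}A_{U\setminus r}$, then $gZ_e$ and $Z_{e'}$ overlap.
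\end{enumerate}
\end{prop}

The proof is by induction on $|U|$, and occupies the next two subsections.

\subsection{The case of no infinite label}

Suppose that $U$ is free of infinity. The map $\prod_{s\in U}\Phi_s$ preserves every $Z_e$ and takes $c_s$ to $\gamma_s$ for all $s\in U$. After conjugating by it, we may assume that $A_U$ acts on $P_U\subset\Sigma$ in the standard way. Then (i) follows from hypothesis (1) and Section 2.1.

For (ii), we suppose that $gZ_e$ and $Z_{e'}$ do not overlap, and show that $g\in A_{U\setminus r'}A_{U\setminus r}$. If $r,r'$ lie in different components of $U$, this double coset is all of $A_U$. Otherwise we may discard the other components, and assume that $U$ is connected.

Let $\alpha$ be the central co-core of a rectangle labelled $e$. Close it up through $H_e$ to a curve $\hat\alpha\subset Z_e$. Every band of $r$ in $P_U$ contains such an arc $\alpha$.

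\smallskip
\noindent\emph{Suppose that $e\neq e'$.} The subsurface $gZ_e$ contains $H_e$ and misses $H_{e'}$, while the reverse holds for $Z_{e'}$. So they are not nested, and hence they are disjoint.

Let $\alpha'$ and $\hat\alpha'$ come from a rectangle labelled $e'$, and put $g\alpha$ and $\alpha'$ in minimal position in $P_U$. Consider a bigon between $g\hat\alpha$ and $\hat\alpha'$. If its boundary ran through $H_e$ or $H_{e'}$, it would cross one of the gluing intervals exactly once. These intervals are proper arcs of $\Sigma$, so this is impossible for a null-homotopic loop. The bigon would therefore lie in $P_U$, against minimality. Since $g\hat\alpha$ and $\hat\alpha'$ can be made disjoint, it follows that $g\alpha$ and $\alpha'$ are disjoint.

If $r\neq r'$, then both lie on edges labelled $\infty$. By hypothesis (2) they are not the fork of a $D_n$ with $n\geq5$, and Proposition \ref{prop:arcs}(b) applies.

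If $r=r'$, then by \eqref{eq:order} every band of $r$ contains an arc $\alpha$ lying between two arcs $\alpha'$. These two arcs cut a rectangle out of $P_U$, and $g\alpha$ lies inside it. So $g\alpha=\alpha$, and Proposition \ref{prop:arcs}(a) applies.

\smallskip
\noindent\emph{Suppose that $e=e'$.} Both $gZ_e$ and $Z_e$ contain $H_e$, so they are nested. Replacing $g$ by $g^{-1}$ if necessary, we have $gZ_e\subset Z_e$. Then $g\hat\alpha$ is disjoint from the two co-cores just outside the rectangle of $\alpha$. By the same bigon argument, so is $g\alpha$. Hence $g\alpha=\alpha$, and Proposition \ref{prop:arcs}(a) applies again.

\subsection{The inductive step}

Suppose that $U$ contains $f=\{s,t\}\in E$, with head $t$. Write \eqref{eq:amalgam} as $A_U=G*_KG'$, where $G=A_{U\setminus t}$ and $G'=A_{U\setminus s}$. Put $Z=Z_f$.

\begin{lem}\label{lem:far}
Let $h\in G$, $h'\in G'$ and $e,e'\in E$. If $h\partial Z_e$ and $h'\partial Z_{e'}$ both cut $Z$, then $d_Z(h\partial Z_e,h'\partial Z_{e'})\geq20$.
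\end{lem}

\begin{proof}
The curves $\gamma_u$ with $u\neq t$ miss $\mu_f$, so $G$ fixes $\mu_f$. The curves $\gamma_u$ with $u\neq s$ miss $\phi_f\mu_f$, so $G'$ fixes $\phi_f\mu_f$. Both $\mu_f$ and $\phi_f\mu_f$ are disjoint from the boundary of every $Z_e$. Therefore $h\partial Z_e$ is disjoint from $\mu_f$, and $h'\partial Z_{e'}$ is disjoint from $\phi_f\mu_f$. The distance is at least $30-3-3$.
\end{proof}

The inductive hypothesis (ii), with both edges equal to $f$, gives
\begin{equation}\label{eq:step}
hZ\text{ overlaps }Z\quad\text{for all }h\in(G\cup G')\setminus K .
\end{equation}

\emph{Proof of (i).} The factors $G,G'$ inject by induction. Any other element is a product $g=g_1\cdots g_k$, $k\geq2$, of elements taken alternately from $G\setminus K$ and $G'\setminus K$. Put $Y_i=g_1\cdots g_iZ$ for $0\leq i\leq k$. Consecutive terms overlap by \eqref{eq:step}, and Lemma \ref{lem:far} gives
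\[
d_{Y_i}(\partial Y_{i-1},\partial Y_{i+1})=d_Z(g_i^{-1}\partial Z,g_{i+1}\partial Z)\geq20 .
\]
By Lemma \ref{lem:chain}, $gZ$ overlaps $Z$. So $\rho(g)\neq1$.

\emph{Proof of (ii).} Whether $gZ_e$ and $Z_{e'}$ overlap depends only on the double coset $A_{U\setminus r'}\,g\,A_{U\setminus r}$. Choose a representative $g=g_1\cdots g_k$, with $g_i\in G\cup G'$ and $k$ as small as possible.

Suppose that $k=1$, say $g\in G$. Neither $r$ nor $r'$ is $t$, since otherwise $g$ would lie in $A_{U\setminus r'}A_{U\setminus r}$. So the inductive hypothesis for $U\setminus t$ applies.

Suppose that $k\geq2$. The $g_i$ then lie alternately in $G\setminus K$ and $G'\setminus K$. By minimality,
\[
g_1\notin A_{U\setminus r'}K,\qquad g_k\notin KA_{U\setminus r}.
\]
In particular, $r'$ is a generator of the factor containing $g_1$. The inductive hypothesis for that factor, with the edges $f$ and $e'$, shows that $g_1Z$ overlaps $Z_{e'}$. In the same way, $g_kZ_e$ overlaps $Z$. Put
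\[
Y_0=Z_{e'},\qquad Y_i=g_1\cdots g_iZ\quad(0<i<k),\qquad Y_k=gZ_e .
\]
Consecutive terms overlap, by these two observations and \eqref{eq:step}. Lemma \ref{lem:far} supplies the distances needed in Lemma \ref{lem:chain}. So $Y_0$ and $Y_k$ overlap, which completes the proof of Proposition \ref{prop:main}.

Taking $U=S$ in (i) proves Theorem \ref{thm:embed}.

\begin{proof}[Proof of Corollary \ref{cor:FC}]
Suppose that the labels lie in $\{2,3,\infty\}$. A connected free-of-infinity subgraph is then simply laced and spherical, with at most four vertices. So it has type $A_n$ or $D_4$, and Theorem \ref{thm:embed} applies.

Conversely, suppose that $4\leq m_{st}<\infty$. Then $s$ and $t$ satisfy a non-trivial relation, but they neither commute nor braid, as one sees in the Coxeter group. No two Dehn twists behave in this way.
\end{proof}

\section{Unavoidable relations}

\subsection{The fork of $D_5$}

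Let $V=\{a,a',b_2,b_3,b_4\}$ have type $D_5$. Let $\alpha,\alpha'\subset P_V$ be co-cores of $a,a'$. The exception in Proposition \ref{prop:arcs}(b) does occur.

\begin{lem}\label{lem:bad}
There is $h\in A_V$ such that $h\alpha$ is disjoint from $\alpha'$ in $P_V$, but $h\notin A_{V\setminus a'}A_{V\setminus a}$.
\end{lem}

\begin{proof}
The plumbing $P'=P_{V\setminus a'}$ has type $A_4$, so it has genus two and one boundary component. It contains $\alpha$ and misses $\alpha'$, and we may take $\alpha$ to be invariant under its involution $\iota$.

Let $y,y'$ be the boundary curves of a neighbourhood of $c_a\cup c_{b_2}\cup c_{b_3}$. They are exchanged by $\iota$, they are not isotopic, and each meets both $\alpha$ and $c_{b_4}$ once. The elements of $A_{V\setminus a'}$ are represented by maps commuting with $\iota$, and $A_{V\setminus a}$ fixes $\alpha$. Hence
\begin{equation}\label{eq:sym}
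i(g\alpha,y)=i(g\alpha,y')\quad\text{for all }g\in A_{V\setminus a'}A_{V\setminus a}.
\end{equation}

Let $x$ be the boundary of the one-holed torus spanned by $y$ and $c_{b_4}$. It is disjoint from $y$, and it meets $\alpha$ essentially. It also meets $y'$ essentially: the curve $y'$ crosses $c_{b_4}$, but it cannot lie in the torus, being disjoint from and not isotopic to $y$. So for large $k$ the arc $\eta=T_x^k\alpha$ satisfies
\begin{equation}\label{eq:asym}
i(\eta,y)=1<i(\eta,y').
\end{equation}
It lies in $P'$, so it is disjoint from $\alpha'$. By \eqref{eq:sym} and \eqref{eq:asym}, it remains to find $h\in A_V$ with $h\alpha=\eta$.

In the capped surface, $\alpha$ and $\eta$ are arcs from $p$ to the same boundary point. By \eqref{eq:push}, some $h\in A_V$ takes the first to the second. In $P_V$ this means that $h\alpha=T_p^{\,l}\eta$ for some integer $l$, where $T_p$ is the boundary twist. We show that $l=0$.

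The five cores form a basis of $H_1(P_V;\mathbb Z)$. So there is a nowhere vanishing vector field on $P_V$ for which they all have winding number zero. Winding numbers of arcs, relative to their ends, satisfy
\[
w(T_c\,\xi)=w(\xi)+\langle c,\xi\rangle\,w(c),
\]
where $\langle\cdot,\cdot\rangle$ is the algebraic intersection number. Therefore $w(h\alpha)=w(\alpha)$. Also $w(\eta)=w(\alpha)$, since $x$ is null-homologous. Finally $\langle p,\eta\rangle=\pm1$, and $w(p)=\pm1$ by the Poincar\'e--Hopf theorem for the pair of pants bounded by $p$, $c_a$ and $c_{a'}$. Hence $l=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:legs}]
Suppose that there is a geometric embedding, and put its seven curves in minimal position. A thin neighbourhood of the five curves indexed by $V$ is a copy of $P_V$. The curve $\gamma_t$ meets this neighbourhood in parallel copies of $\alpha$, and $\gamma_{t'}$ meets it in parallel copies of $\alpha'$. Moreover $\gamma_t$ and $\gamma_{t'}$ are disjoint. With $h$ as in Lemma \ref{lem:bad}, the curves $h\gamma_t$ and $\gamma_{t'}$ are therefore disjoint. By injectivity, $hth^{-1}$ commutes with $t'$ in $A_\Gamma$.

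The group $A_\Gamma$ is the HNN extension of $L=A_{V\cup\{t\}}$ in which $t'$ centralises $L'=\langle A_{V\setminus a'},t\rangle$. By Britton's lemma, $hth^{-1}\in L'$.

In turn, $L$ is the HNN extension of $A_V$ in which $t$ centralises $A_{V\setminus a}$. Likewise $L'$ is the HNN extension of $A_{V\setminus a'}$ in which $t$ centralises $A_{V\setminus a'}\cap A_{V\setminus a}$. A reduced word in $L'$ thus stays reduced in $L$. It follows that $hth^{-1}=utv$ with $u,v\in A_{V\setminus a'}$. Britton's lemma now gives $u^{-1}h\in A_{V\setminus a}$, contrary to the choice of $h$.
\end{proof}

\subsection{Multitwists}

We use three results from the literature.
\begin{enumerate}
\item If two multitwists commute, their curves are pairwise disjoint or equal \cite{FM}. If they braid, there is a bijection $x\mapsto x'$ between their curves, preserving exponents, with two properties. First, $i(x,z')=0$ whenever $z\neq x$. Second, either $x=x'$, or $i(x,x')=1$ and the exponent is $\pm1$. This is \cite[Theorem 1.4]{dePool}.
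\item Let $A$ have type $E_6$ or $\widetilde D_n$. Then $A$ is torsion-free. Its centre $Z(A)$ is generated by a positive word in the first case \cite{BS}, and is trivial in the second \cite{MS}. The quotient $A/Z(A)$ is acylindrically hyperbolic \cite{CW,Calvez}.
\item In an acylindrically hyperbolic group, two infinite normal subgroups have infinite intersection. Otherwise their product would be, modulo a finite group, a direct product of infinite groups, which \cite[Section 7]{Osin} excludes.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:multi}]
It suffices to treat $A$ of type $E_6$ or $\widetilde D_n$. Let $\rho$ take its generators to multitwists. Since the graph is a tree, the bijections in (1) let us write
\[
\rho(s)=\prod_{j=1}^k T_{x_{s,j}}^{\,n_j},
\]
with $k$ and the $n_j$ independent of $s$. The twists along $x_{s,j}$ and $x_{t,l}$ commute for all $s,t$ whenever $j\neq l$. For each $j$, the rule $s\mapsto T_{x_{s,j}}^{\,n_j}$ respects the Artin relations, and so defines a homomorphism $\rho_j$. The $\rho_j$ have commuting images and product $\rho$. Hence $\ker\rho\supset\bigcap_j\ker\rho_j$.

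Let $A^0\subset A$ be the kernel of the exponent sum. We claim that $N_j=A^0\cap\ker\rho_j$ is non-trivial. If $x_{s,j}=x_{t,j}$ for some $s\neq t$, then $st^{-1}\in N_j$. Otherwise $n_j=\pm1$ and the curves $x_{s,j}$ span a plumbing. After reversing orientation if necessary, $\rho_j$ factors through the standard action on that plumbing. By \cite{Wajnryb,Labruere}, this action kills some $g\neq1$. A non-empty product of right-handed twists along these curves is non-trivial on a surface with boundary, so $g$ is not central. Some commutator $[g,u]$ is then a non-trivial element of $N_j$.

By (2), each $N_j$ is infinite, and $A^0$ embeds in $A/Z(A)$. By (3), $\bigcap_jN_j$ is infinite. So $\rho$ is not injective.

For the last assertion, a simply laced tree other than $A_n$ or $D_n$ contains $E_6$ or some $\widetilde D_n$, while types $A_n$ and $D_n$ embed geometrically.
\end{proof}

\end{document}
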